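\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textnormal{(\alph*)},ref=\textnormal{(\alph*)}}

\newcommand{\ptime}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\nqp}{\textnormal{NQP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\LDS}{\mathbf{LDS}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\gj}{\mathrel{\mathcal{J}}}
\newcommand{\gr}{\mathrel{\mathcal{R}}}
\newcommand{\gl}{\mathrel{\mathcal{L}}}
\newcommand{\gh}{\mathrel{\mathcal{H}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eqt}{\mathrel{\theta}}

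\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[Short witnesses for the SMP]{On semigroups with short witnesses for the subpower membership problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subpower membership problem (\smp) for a finite semigroup $S$ is to decide whether given tuples in $S^n$ generate another given tuple. Steindl proved that it is \pspace-complete if some local monoid of $S$ has a regular element that lies in no subgroup. We show that for every other finite semigroup, positive instances have witnesses of quasipolynomial length. The length is polynomial if the subgroups of $S$ are solvable, and also if $S$ is locally completely regular. This gives an \np/\pspace-complete dichotomy for semigroups with solvable subgroups and a \ptime/\np-complete/\pspace-complete trichotomy for combinatorial monoids. We also determine the complexity of the \smp{} for Rees matrix semigroups over arbitrary finite groups, with and without adjoined identity, which solves three problems of Steindl.
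\end{abstract}

\maketitle

\section{Introduction}

This paper is about upper bounds for the \emph{subpower membership problem} for semigroups. The problem was posed by Willard for general algebras (see \cite{St}). For a fixed finite semigroup $S$ it reads as follows.

\medskip
\noindent
\begin{tabular}{@{\quad}ll}
\multicolumn{2}{@{\quad}l}{$\smp(S)$}\\
Input: & $A\subseteq S^n$, $b\in S^n$\\
Problem: & Does $b$ belong to the subsemigroup $\gen A$ generated by $A$?
\end{tabular}
\medskip

Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} placed $\smp(S)$ in \pspace. They asked whether it is always in \ptime, \np-complete, or \pspace-complete. For commutative semigroups \cite{BKMS} and for bands \cite{StB} it is in \ptime{} or \np-complete. Steindl \cite{St} settled the case of combinatorial Rees matrix semigroups, with and without adjoined identity. He also gave the following two hardness criteria.

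\begin{thm}[{\cite[Theorems 1.1 and 1.4]{St}}]\label{thm:hard}
Let $S$ be a finite semigroup, and assume that $s\in S$ does not generate a group.
\begin{enumerate}
\item\label{it:nphard} If $rs=st=s$ for some $r,t\in S$, then $\smp(S)$ is \np-hard.
\item\label{it:pshard} If $sts=s$, $su=s$, and $tu=t$ for some $t,u\in S$, then $\smp(S)$ is \pspace-complete.
\end{enumerate}
\end{thm}

The \emph{local monoids} of $S$ are the monoids $eSe$ for idempotents $e$. As usual, $\LDS$ is the class of finite semigroups in whose local monoids every regular element generates a group. The criterion in Theorem~\ref{thm:hard}\ref{it:pshard} applies precisely to the semigroups outside $\LDS$ (Lemma~\ref{lma:lower}).

The closest earlier upper bound comes from the \emph{intersection problem}, a generalization of the \smp{} in which the semigroups are part of the input. Fleischer and Kufleitner \cite{FK} showed that this problem is in \np{} for the class $\mathbf{DO}$ of monoids whose regular $\cJ$-classes are orthodox subsemigroups. They conjectured the same for all monoids in $\LDS$. Fleischer \cite{Fl} proved \pspace-hardness for the intersection problem for varieties not contained in $\LDS$, and left open the range between $\mathbf{DO}$ and $\LDS$.

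We prove upper bounds for every fixed $S\in\LDS$. Let $\ell_S(n)$ be the least $\ell$ such that for all $A\subseteq S^n$ with $|A|\le n$, each element of $\gen A$ is a product of at most $\ell$ factors from $A$. By repeating coordinates we see that $\ell_S$ is nondecreasing, and that a positive instance with $k$ generators in $S^n$ has a witness of length at most $\ell_S(\max\{k,n\})$. A bound is \emph{quasipolynomial} if it has the form $2^{\mathcal O((\log n)^c)}$ for a constant $c$. We write \nqp{} for nondeterministic quasipolynomial time. Our main result is the following.

\begin{thm}\label{thm:main}
Let $S$ be a finite semigroup.
\begin{enumerate}
\item\label{it:main-a} If $S\notin\LDS$, then $\ell_S$ grows exponentially and $\smp(S)$ is \pspace-complete.
\item\label{it:main-b} If $S\in\LDS$, then $\ell_S$ has a quasipolynomial bound and $\smp(S)$ is in \nqp.
\item\label{it:main-c} If $S\in\LDS$ and all subgroups of $S$ are solvable, then $\ell_S$ has a polynomial bound and $\smp(S)$ is in \np.
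\end{enumerate}
\end{thm}

\noindent
Item~\ref{it:main-a} is essentially due to Steindl; the other two are new. They show that his sufficient condition for \pspace-completeness is also necessary, unless $\pspace\subseteq\nqp$.

We do not know whether \ref{it:main-c} holds without solvability. However, there is a second class in which arbitrary subgroups are allowed. We call $S$ \emph{locally completely regular} if every element of every local monoid generates a group. A congruence $\theta$ is an \emph{LG-congruence} if there are no distinct idempotents $e,f$ with $e\eqt f$ and $ef=fe=f$. An LG-congruence is \emph{solvable} if every subgroup that lies within one of its classes is solvable.

\begin{thm}\label{thm:lcr}
Assume that the finite semigroup $S$ has a solvable LG-congruence $\theta$ such that $S/\theta$ is locally completely regular. Then $\ell_S$ has a polynomial bound and $\smp(S)$ is in \np. In particular, the \smp{} for every finite completely regular semigroup is in \np.
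\end{thm}

\noindent
The last statement answers the first question in \cite[Problem 6.1]{StB}. For monoids we obtain the following. Recall that a semigroup is \emph{combinatorial} if all its subgroups are trivial.

\begin{clr}\label{clr:monoids}
Let $S$ be a finite monoid whose subgroups are solvable.
\begin{enumerate}
\item If some regular element does not generate a group, then $\smp(S)$ is \pspace-complete.
\item If all regular elements generate groups but some element does not, then $\smp(S)$ is \np-complete.
\item Otherwise $\smp(S)$ is in \np.
\end{enumerate}
For every finite combinatorial monoid the \smp{} is in \ptime, \np-complete, or \pspace-complete.
\end{clr}

These results are proved in Sections~\ref{sec:shorten} and~\ref{sec:main}. We shorten many factors of a long product, each modulo a congruence, and then select some of these changes so that their errors cancel in a group. This leads to the \emph{ordered Davenport constant} $\Dav(H)$ of a finite group $H$ (see e.g.\ \cite{GJM}). It is the least $m$ such that every sequence of $m$ elements of $H$ has a nonempty subsequence whose product, taken in the given order, is $1$. The trivial bound $\Dav(H)\le|H|$ is too weak for our purpose. In Section~\ref{sec:groups} we prove:

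\begin{thm}\label{thm:davenport}
For every finite group $G$, the function $n\mapsto\Dav(G^n)$ has a quasipolynomial bound. If $G$ is solvable, it has a polynomial bound.
\end{thm}

\noindent
The solvable case follows quickly from a theorem of Olson \cite{Ol}. The work lies in the nonsolvable case.

In Section~\ref{sec:rees} we turn to Rees matrix semigroups $\mathcal M^0(G,I,\Lambda,P)$. Here $G$ is a group and $P$ is any $\Lambda\times I$ matrix over $G\cup\{0\}$. Extending the terminology of \cite{St}, we say that $P$ has \emph{one block} if the positions of its nonzero entries form a set $\Delta\times J$ with $\Delta\subseteq\Lambda$ and $J\subseteq I$.

\begin{thm}\label{thm:rees}
Let $S=\mathcal M^0(G,I,\Lambda,P)$ be finite. Then $\smp(S)$ is in \ptime{} if $P$ has one block, and \np-complete if it does not.
\end{thm}

\begin{thm}\label{thm:rees1}
Let $S=\mathcal M^0(G,I,\Lambda,P)$ be finite. Then $\smp(S^1)$ is
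\begin{enumerate}
\item\label{it:r1a} in \ptime{} if $P$ has no zero entry,
\item\label{it:r1b} \np-complete if $P$ has one block and a zero entry,
\item\label{it:r1c} \pspace-complete if $P$ does not have one block.
\end{enumerate}
\end{thm}

\noindent
For trivial $G$ these are Theorems 1.2 and 1.6 of \cite{St}. The general statements solve Problems 6.1, 6.2, and 6.3 of that paper. In particular, the $9$-element monoid from Problem 6.3 has its \smp{} in \ptime.

\section{Subsequences with product one}\label{sec:groups}

The aim of this section is Theorem~\ref{thm:davenport}. We put $[n]:=\{1,\dots,n\}$ and write $a(i)$ for the $i$th coordinate of a tuple $a$. For $U\subseteq[n]$ we identify $G^U$ with the group of tuples in $G^n$ that are $1$ outside $U$.

We use some standard facts about a nonabelian finite simple group $G$. Every normal subgroup of $G^n$ has the form $G^U$. If $H\le G^n$ projects onto every coordinate, then $H\cong G^r$ for some $r\le n$. The projection of such an $H$ to two coordinates is either $G^2$ or the graph of an automorphism, and if it is always $G^2$, then $H=G^n$.

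For a finite group $G$ let $G_0$ be the direct product of all its proper subgroups. Every composition factor of $G_0$ has order less than $|G|$.

The first lemma combines two known arguments (cf.\ Babai and Seress \cite{BS}). We include a proof since we need it for all subgroups of $G^n$.

\begin{lma}\label{lma:diam}
For every finite group $G$ there is a polynomial $p_G$ such that for all $X\subseteq G^n$, each element of the group $\gen X$ is a product of at most $p_G(n)$ factors from $X$.
\end{lma}

\begin{proof}
Since $x^{-1}=x^{|G|-1}$, we may allow inverses as factors. Let $\delta(H)$ be the largest diameter of an undirected Cayley graph of a group $H$ with respect to a generating set, and put $d(H):=2\delta(H)+1$. For a normal subgroup $N$ of $H$, the Schreier generators of $N$ can be chosen of length at most $d(H/N)$. Hence $\delta(H)\le\delta(H/N)+d(H/N)\delta(N)$, that is,
\begin{equation}\label{eq:schreier}
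d(H)\le d(H/N)\,d(N).
\end{equation}
Let $d_G(n)$ be the maximum of $d(H)$ over all $H\le G^n$. By \eqref{eq:schreier}, $d_G$ is at most the product of the functions $d_F$, where $F$ runs over the composition factors of $G$. So it suffices to bound $d_G$ for simple $G$. We use induction on $|G|$. If $G$ has prime order, then every generating set of $H\le G^n$ contains a basis, and $\delta(H)\le|G|n$.

Let $G$ be nonabelian and $H\le G^n$. Let $N$ consist of the elements of $H$ that are $1$ in every coordinate onto which $H$ does not project surjectively. Then $H/N$ embeds into $G_0^n$, and $d_{G_0}$ has a polynomial bound by induction. Each coordinate projection of $N$ is trivial or $G$. Thus $N\cong G^r$ with $r\le n$, and it remains to bound $\delta(G^r)$.

Fix a generating set of $G^r$. We claim that for $i\in[r]$, $g\in G$, and $Z\subseteq[r]\setminus\{i\}$ with $|Z|\le2^t$, some element of length at most $|G|^2(4|G|)^t$ has value $g$ at $i$ and value $1$ on $Z$. For $t=0$ at most two coordinates are involved, and the claim is clear. For $t>0$ write $Z=Z_1\cup Z_2$ with $|Z_1|,|Z_2|\le2^{t-1}$. If $x$ is $1$ on $Z_1$ and $y$ is $1$ on $Z_2$, then the commutator of $x$ and $y$ is $1$ on $Z$. Since $g$ is a product of at most $|G|$ commutators, the claim follows by induction. We obtain $\delta(G^r)\le r|G|^2(4|G|)^{\lceil\log_2r\rceil}$, which is polynomially bounded in $r$.
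\end{proof}

The next proof uses the standard estimate of a spectral gap by a diameter.

\begin{lma}\label{lma:mix}
For every finite group $G$ there is a polynomial $R$ with nonnegative integer coefficients and the following property. Let $U\subseteq[n]$, and let $Y_1,\dots,Y_N$ be subsets of $G^U$ containing $1$. Assume that for each $i\in U$ we have $G^{\{i\}}\le\gen{Y_u}$ for at least $R(n)$ indices $u$. Then $Y_1\cdots Y_N=G^U$.
\end{lma}

\begin{proof}
Choose a nonempty generating set $X_u\subseteq Y_u$ of $\gen{Y_u}$ with at most $\kappa:=1+n\log_2|G|$ elements. We consider real functions on $G^U$ with the Euclidean norm. Put $(\tau_xf)(y):=f(yx^{-1})$ and
\[
T_u:=\frac1{|X_u|}\sum_{x\in X_u}\frac{1+\tau_x}2,\qquad
E_i:=\frac1{|G|}\sum_{g\in G^{\{i\}}}\tau_g .
\]
Each $T_u$ has norm at most $1$. Since $G^{\{i\}}$ is normal, the orthogonal projection $E_i$ commutes with all $\tau_x$. So its kernel is invariant under all $T_u$.

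Assume $E_if=0$ and $G^{\{i\}}\le\gen{X_u}$. Lemma~\ref{lma:diam} and the triangle inequality give
\[
\|f\|=\|f-E_if\|\le\max_{g\in G^{\{i\}}}\|f-\tau_gf\|\le p_G(n)\max_{x\in X_u}\|f-\tau_xf\|.
\]
We also have $\|\frac12(f+\tau_xf)\|^2=\|f\|^2-\frac14\|f-\tau_xf\|^2$. By convexity,
\begin{equation}\label{eq:gap}
\|T_uf\|^2\le(1-\gamma)\|f\|^2\quad\text{for }\gamma:=\frac1{4\kappa\,p_G(n)^2}.
\end{equation}

Let $U=\{i_1,\dots,i_r\}$, and let $\chi$ be the characteristic function of $\{1\}$. Then $\chi=c+f_1+\dots+f_r$, where $c$ is the constant $|G|^{-r}$ and $f_j:=(1-E_{i_j})E_{i_{j-1}}\cdots E_{i_1}\chi$. Note that $\|f_j\|\le1$ and $E_{i_j}f_j=0$. For $\nu:=T_N\cdots T_1\chi$ we obtain from \eqref{eq:gap} that
\[
\|\nu-c\|\le n(1-\gamma)^{R(n)/2}.
\]
Choose $R$ such that $R(n)\ge2\gamma^{-1}\ln(2n|G|^n)$. Then the right side is less than $c$, so $\nu$ is positive everywhere. But $\nu$ vanishes outside $Y_1\cdots Y_N$.
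\end{proof}

For the next two lemmas let $G$ be nonabelian and simple, and let $q\ge2$ be the number of its proper subgroups. A \emph{target} is a group $L=L_1\times\dots\times L_n$ in which every $L_i$ is a proper subgroup of $G$. We call a sequence in $G^n$ \emph{good for} $L$ if there are $U\subseteq[n]$ and a family of subsequences such that
\begin{itemize}
\item the family contains the empty subsequence and at least one other, and
\item the group $H$ generated by the products of its members satisfies
\begin{equation}\label{eq:good}
G^U\le H\le G^U\times\prod_{i\notin U}L_i .
\end{equation}
\end{itemize}
The key point is that making a sequence good costs only a fixed proportion of the coordinates.

\begin{lma}\label{lma:good}
Let $n\ge1$ and $n':=\lfloor(1-\frac1{2q})n\rfloor$. Every sequence of length $\Dav(G^{n'})$ in $G^n$ is good for at least a fraction $\frac1{2q}$ of all targets.
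\end{lma}

\begin{proof}
For $Z\subseteq[n]$ let $\mathcal Y(Z)$ be the family of subsequences whose product is $1$ on $Z$. Let $H_Z$ be the group generated by these products. It can only shrink as $Z$ grows.

Choose $L_1,\dots,L_n$ independently and uniformly at random. We construct sets $Z\subseteq Q\subseteq[n]$. Initially both are empty. As long as possible we carry out the first applicable step below, always with the least suitable coordinates.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Assume $H_Z$ projects to a proper subgroup $K$ at some $i\notin Q$. Add $i$ to $Q$. If $K\not\le L_i$, also add $i$ to $Z$.
\item Assume the projection of $H_Z$ to two coordinates $i,i'\notin Q$ is the graph of an automorphism. Add $i$ and $i'$ to $Q$, and add $i$ to $Z$.
\end{enumerate}
After step (2) the new group $H_Z$ is trivial at $i$, and hence at $i'$. So at all times $H_Z$ projects into $L_i$ for every $i\in Q$.

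When the process stops, $H_Z$ projects onto $G^U$ for $U:=[n]\setminus Q$. Thus $N:=H_Z\cap G^U$ is normal in $G^U$. The group $G^U/N$ is a direct power of $G$. It is also a homomorphic image of $H_Z/N$, which embeds into $\prod_{i\in Q}L_i$ and so has no composition factor $G$. Therefore $N=G^U$, and $H_Z$ satisfies \eqref{eq:good}.

Now we estimate $|Z|$. In step (1), both $i$ and $K$ are determined by the groups $L_j$ with $j\in Q$ before the step. Hence, given the earlier steps, $L_i=K$ has probability $1/q$. Step (2) adds two elements to $Q$ and one to $Z$. In either case the expected increase of $|Z|$ is at most $1-1/q$ times the increase of $|Q|$. So the final value of $|Z|$ has expectation at most $(1-1/q)n$. By Markov's inequality, the probability of $|Z|>n'$ is at most
\[
\frac{1-1/q}{1-1/(2q)}\le1-\frac1{2q}.
\]
If $|Z|\le n'$, then $\mathcal Y(Z)$ has a nonempty member by the definition of $\Dav(G^{n'})$, and the sequence is good for $L$.
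\end{proof}

\begin{lma}\label{lma:land}
Let $L$ be a target and $R$ be as in Lemma~\ref{lma:mix}. Any concatenation of $nR(n)+1$ sequences that are good for $L$ has a nonempty subsequence with product in $L$.
\end{lma}

\begin{proof}
Call the given sequences blocks. For the $u$th block let $U_u$ be the set in \eqref{eq:good}, and let $Y_u$ be the set of products of its family. As long as some coordinate lies in $U_u$ for at least one and at most $R(n)$ of the remaining blocks, discard those blocks. This happens at most once for each coordinate, so some block survives.

Let $U$ be the union of the sets $U_u$ over the surviving blocks. In the first survivor choose a nonempty member of its family, with product $y$. Every $i\in U$ lies in $U_u$ for at least $R(n)$ of the later survivors. Apply Lemma~\ref{lma:mix} to the projections of their sets $Y_u$ to $U$. We find members of their families whose total product agrees with $y^{-1}$ on $U$. The combined subsequence has product $1$ on $U$. At each $i\notin U$, every chosen member has its product in $L_i$ by \eqref{eq:good}.
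\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:davenport}]
For a normal subgroup $N$ of $H$ we have $\Dav(H)\le\Dav(H/N)\Dav(N)$. To see this, cut a sequence into $\Dav(N)$ blocks of length $\Dav(H/N)$, select in each block a nonempty subsequence with product in $N$, and apply the definition of $\Dav(N)$ to these products. So $\Dav(G^n)$ is at most the product of the numbers $\Dav(F^n)$ over the composition factors $F$ of $G$. If $F$ has prime order $p$, then $\Dav(F^n)=(p-1)n+1$ by \cite{Ol}. This settles the solvable case.

It remains to treat nonabelian simple groups $G$. By induction on $|G|$ we may assume that $\Dav(G_0^n)$ has a quasipolynomial bound. Put $M(n):=(nR(n)+1)\Dav(G_0^n)$. We claim that
\begin{equation}\label{eq:rec}
\Dav(G^n)\le2q\,M(n)\,\Dav(G^{n'})\quad\text{for }n\ge1.
\end{equation}
Consider a sequence made of $2qM(n)$ blocks of length $\Dav(G^{n'})$. By Lemma~\ref{lma:good} and averaging, there is a target $L$ for which at least $M(n)$ blocks are good. Lemma~\ref{lma:land} yields $\Dav(G_0^n)$ nonempty subsequences with products in $L$, each of which ends before the next one begins. Since $L$ embeds into $G_0^n$, some nonempty selection of them has product $1$. This proves \eqref{eq:rec}.

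After $\mathcal O(\log n)$ applications of \eqref{eq:rec} the exponent is $0$. As $M$ is nondecreasing, $\Dav(G^n)\le(2qM(n))^{\mathcal O(\log n)}$. This bound is quasipolynomial.
\end{proof}

\section{Shortening products along a congruence}\label{sec:shorten}

In this section we compare $\ell_S$ with $\ell_{S/\theta}$ for a minimal LG-congruence $\theta$.

For Green's relations $\cR,\cL,\cH,\cJ$ see \cite{Ho}. Finite semigroups are \emph{stable}: $st\gj s$ implies $st\gr s$, and dually. An element $s$ generates a group if and only if $s^2\gj s$ \cite[Lemma 2.1]{St}. We fix $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in S$. For a word $w$ over $A\subseteq S^n$ we write $\val w$ for its value, where the empty word has value $(1,\dots,1)\in(S^1)^n$. Congruences of $S$ are applied to tuples componentwise.

A congruence is \emph{minimal} if it is an atom of the congruence lattice. The next lemma extracts what we need from Rhodes' analysis of such congruences (see \cite{RS}).

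\begin{lma}\label{lma:atom}
Let $\theta$ be a minimal congruence of a finite semigroup $S$, and assume it is an LG-congruence. After replacing $S$ by its dual if necessary, we can assign to every $\cR$-class $R$ a group $\Gamma_R$ with the following properties.
\begin{enumerate}
\item $\Gamma_R$ is either $\{1\}\subseteq S^1$ or a subgroup of $S$ within one $\theta$-class.
\item $\Gamma_R$ acts on $R$ by left multiplication, with its identity acting trivially.
\item If $u,uz\in R$ and $z\eqt z'$, then $uz'=huz$ for some $h\in\Gamma_R$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $I'$ be minimal among the ideals on which $\theta$ is not the equality relation. Let $J$ be a maximal $\cJ$-class in $I'$, and put $I:=I'\setminus J$. Then $I$ is empty or an ideal, and $\theta$ is equality on $I$. The intersection of $\theta$ with the Rees congruence of $I'$ is not equality, so it is $\theta$. Hence any two distinct $\theta$-related elements lie in $I'$.

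First assume that $J$ contains no idempotent. Let $u\gr uz$, $z\eqt z'$, and $z\ne z'$. Then $u=uzy$ for some $y\in S^1$, and so $u=u(zy)^\omega$. The idempotent $(zy)^\omega$ lies in $I'$ and therefore in $I$. Thus $u\in I$ and $uz=uz'$. We may take $\Gamma_R=\{1\}$ for all $R$.

Now assume that $J$ contains an idempotent, so that its elements are regular. Suppose $x\in J$ is $\theta$-related to $y\in I$. Choose $x'$ such that $e:=xx'$ is an idempotent in $J$. Then $f:=(eyx'e)^\omega\in I$ satisfies $e\eqt f$ and $ef=fe=f$, which is impossible for an LG-congruence. So any two distinct $\theta$-related elements lie in $J$.

We claim that $\theta\cap\cR$ is a congruence. It is clearly a left congruence. Let $x,x'$ be distinct and related by $\theta\cap\cR$, and let $s\in S$. Either $xs=x's$, or both products lie in $J$. In the second case stability gives $xs\gr x\gr x'\gr x's$. This proves the claim. Dually $\theta\cap\cL$ is a congruence. By minimality, and up to duality, either $\theta\cap\cR$ is equality or $\theta\subseteq\cH$.

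Let $u,uz\in R$, $z\eqt z'$, and $uz\ne uz'$. Then $uz,uz'\in J$. Hence $R\subseteq J$, and $uz'\in R$ by stability. This cannot happen if $\theta\cap\cR$ is equality, so in that case we again take all $\Gamma_R$ trivial.

Finally assume $\theta\subseteq\cH$. For $R\not\subseteq J$ put $\Gamma_R:=\{1\}$. For $R\subseteq J$ choose an idempotent $e\in R$, and let $\Gamma_R$ be the $\theta$-class of $e$. It is a subgroup of the $\cH$-class of $e$, so (a) and (b) hold. For (c) choose $s,y\in S^1$ with $uz'=suz$ and $uzy=e$. Then $h:=uz'y=se$ is $\theta$-related to $e$, and $huz=suz=uz'$.
\end{proof}

For the rest of this section we fix $S$, $\theta$, and the groups $\Gamma_R$ as in Lemma~\ref{lma:atom}. Passing to the dual is harmless, since it changes neither $\ell_S$ nor $\ell_{S/\theta}$. Let $G$ be the direct product of all $\Gamma_R$.

For $p,p'\in S^n$ we write $p\sim p'$ if $p(i)\gr p'(i)$ for all $i$. Let $\Gamma(p)$ be the direct product over $i\in[n]$ of the groups assigned to the $\cR$-classes of the $p(i)$. This group depends only on the $\sim$-class of $p$, acts on that class, and embeds into $G^n$. For $z,z'\in S^n$ the lemma says that
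\begin{equation}\label{eq:star}
p\sim pz\ \text{ and }\ z\eqt z'\quad\text{imply}\quad pz'\in\Gamma(p)\,pz.
\end{equation}

As in \cite{FK}, we cut a word at the positions where the $\cR$-class of its prefix changes.

\begin{lma}\label{lma:step}
We have $\ell_S(n)\le n|S|\cdot\Dav(G^n)\cdot(\ell_{S/\theta}(n)+1)$.
\end{lma}

\begin{proof}
Put $m:=\Dav(G^n)$ and $d:=\ell_{S/\theta}(n)$. Let $A\subseteq S^n$ with $|A|\le n$, and let $w$ be a shortest nonempty word over $A$ with a given value. Suppose $|w|>n|S|m(d+1)$.

The values of the nonempty prefixes of $w$ descend in the $\cR$-order in each coordinate. So they fall into at most $n|S|$ runs of consecutive $\sim$-equivalent tuples. Hence $w=uz_1\cdots z_mv$, where $u$ is nonempty, each $z_j$ has length $d+1$, and the tuples $p_j:=\val{uz_1\cdots z_j}$ for $0\le j\le m$ are $\sim$-equivalent.

For each $j\in[m]$ choose a word $z_j'$ of length at most $d$ with $\val{z_j'}\eqt\val{z_j}$. By \eqref{eq:star} there is $h_j\in\Gamma(p_0)$ such that
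\begin{equation}\label{eq:error}
p_{j-1}\val{z_j'}=h_jp_j .
\end{equation}
By the choice of $m$ there are $r\ge1$ and $j_1<\dots<j_r$ such that $h_{j_1}\cdots h_{j_r}$ is the identity of $\Gamma(p_0)$. In $uz_1\cdots z_m$ replace $z_j$ by $z_j'$ for these $r$ indices. Applying \eqref{eq:error} from left to right, we see that the new word has value $h_{j_1}\cdots h_{j_r}p_m=p_m$. So we have shortened $w$ without changing its value, a contradiction.
\end{proof}

For locally completely regular semigroups we can avoid the Davenport constant. The reason is that a word passes through only few $\cR$-classes of $\gen A$ itself.

\begin{lma}\label{lma:runs}
Let $S$ be locally completely regular and $k:=|S|+1$. Let $A\subseteq S^n$ with $|A|\le n$. The values of the nonempty prefixes of any word over $A$ fall into at most $k+n^{k+1}$ runs of consecutive elements that are $\cR$-equivalent in $\gen A$.
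\end{lma}

\begin{proof}
Let $x,y,y'$ be nonempty words with $|x|=k$ and $xy=y'x$. We claim that
\begin{equation}\label{eq:loop}
\val{xy^{\omega+1}}=\val{xy}.
\end{equation}
Fix a coordinate, and evaluate all words in this coordinate. Two nonempty prefixes of $x$ have the same value. So $x=x_1x_2$ with $x_1$ nonempty and $\val{x_1}e=\val{x_1}$ for some idempotent $e\in S$. Both $x_1$ and $y'x_1$ are prefixes of $xy$. Hence $y'x_1=x_1t$ for a nonempty word $t$, and then $tx_2=x_2y$. For all $m\ge0$ we obtain the equalities of words
\[
xy^m=x_1t^mx_2\quad\text{and}\quad x_1t^m=(y')^mx_1 .
\]
The second one shows that $\val{x_1t^m}e=\val{x_1t^m}$. By induction $\val{x_1t^m}=\val{x_1}(e\val te)^m$. Since $e\val te$ generates a group, \eqref{eq:loop} follows.

Now let $ua$ be a prefix of the given word, where $a\in A$ and $u$ has a suffix $x$ of length $k$. Assume that $xa$ already occurs as a factor of $u$. Then $u=u_1xy$, where $y$ begins with $a$ and $xy$ ends with $x$. By \eqref{eq:loop} we have $\val u=\val{uy^\omega}$. So $\val u$ and $\val{ua}$ are $\cR$-equivalent in $\gen A$. Thus a run can begin only at one of the first $k$ letters or where a factor of length $k+1$ is completed for the first time.
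\end{proof}

\begin{lma}\label{lma:steplcr}
If $S$ is locally completely regular, then $\ell_S(n)$ is at most a polynomial in $n$ times $\ell_{S/\theta}(n)$.
\end{lma}

\begin{proof}
Let $A\subseteq S^n$ with $|A|\le n$, and put $d:=\ell_{S/\theta}(n)$. Let $p\in\gen A$, and let $z$ be a word such that $p$ and $p\val z$ are $\cR$-equivalent in $\gen A$. By Lemma~\ref{lma:runs} it suffices to replace $z$ by a word of length at most $d+p_G(n)(2d+1)$ without changing $p\val z$.

For each nonempty word $y$ fix a nonempty word $y^\circ$ of length at most $d$ with $\val{y^\circ}\eqt\val y$. For the empty word put $y^\circ:=y$. Define
\[
X:=\{h\in\Gamma(p)\mid hp=p\val y\text{ for some word $y$ of length at most }2d+1\},
\]
and let $K$ be the group generated by $X$. We claim that
\begin{equation}\label{eq:K}
p\val y\in Kp\val{y^\circ}\quad\text{for every prefix $y$ of $z$.}
\end{equation}
This is clear for the empty prefix. Assume it holds for $y$, and let $ya$ be the next prefix. There is a possibly empty word $r$ with $p\val{yar}=p$. By \eqref{eq:star}, both $p\val{y^\circ a}$ and $p\val{(ya)^\circ}$ lie in $\Gamma(p)p\val{ya}$. Thus
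\[
p\val{y^\circ a}=gp\val{(ya)^\circ}\quad\text{for some }g\in\Gamma(p).
\]
Since $\val{(ya)^\circ r^\circ}\eqt\val{yar}$, another application of \eqref{eq:star} gives $p\val{(ya)^\circ r^\circ}=hp$ for some $h\in\Gamma(p)$. Consequently $p\val{y^\circ ar^\circ}=ghp$. So $h$ and $gh$ belong to $X$, and $g\in K$. Now $p\val{ya}\in Kp\val{y^\circ a}=Kp\val{(ya)^\circ}$, which proves \eqref{eq:K}.

By \eqref{eq:K} and Lemma~\ref{lma:diam} we have $p\val z=h_1\cdots h_mp\val{z^\circ}$ with $h_j\in X$ and $m\le p_G(n)$. Choose words $y_j$ of length at most $2d+1$ with $h_jp=p\val{y_j}$. Then $p\val z=p\val{y_1\cdots y_mz^\circ}$, as required.
\end{proof}

\section{Semigroups with short witnesses}\label{sec:main}

We now prove Theorems~\ref{thm:main} and~\ref{thm:lcr} and Corollary~\ref{clr:monoids}. Three lemmas allow us to iterate the results of Section~\ref{sec:shorten} and to start the induction. A fourth gives the lower bound.

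\begin{lma}\label{lma:chain}
Let $\theta$ be an LG-congruence of a finite semigroup $S$. Let $\theta_0\subset\dots\subset\theta_r$ be a maximal chain of congruences from equality to $\theta$. Then each $\theta_{j+1}/\theta_j$ is a minimal congruence of $S/\theta_j$ and an LG-congruence. It is solvable if $\theta$ is.
\end{lma}

\begin{proof}
Minimality is clear. Suppose $\theta/\theta_j$ relates distinct idempotents $e',f'$ with $e'f'=f'e'=f'$. Choose an idempotent preimage $e\in S$ of $e'$ and any preimage $x$ of $f'$. Then $f:=(exe)^\omega$ is a preimage of $f'$. So $e\ne f$, $e\eqt f$, and $ef=fe=f$, a contradiction. For the last statement recall that a subgroup of $S/\theta_j$ is the image of a subgroup of its preimage in $S$.
\end{proof}

The congruence in the next proof is the classical LG-radical (see \cite{RS}).

\begin{lma}\label{lma:radical}
Every $S\in\LDS$ has an LG-congruence $\rho$ such that all local monoids of $S/\rho$ are semilattices.
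\end{lma}

\begin{proof}
Define $s\mathrel\rho t$ if for all regular $\cJ$-classes $J$ and all $x,y\in J$,
\[
xsy\in J\iff xty\in J.
\]
If $s\mathrel\rho t$ and $xasy\in J$, then $xa\in J$ and hence $xaty\in J$. By symmetry $\rho$ is a congruence. Let $e,f$ be distinct idempotents with $ef=fe=f$. By stability $f$ is not $\cJ$-equivalent to $e$, so the choice $x=y=e$ separates them. Thus $\rho$ is an LG-congruence.

Every local monoid of $S/\rho$ is the image of a local monoid $M=eSe$. Fix $J$, $x$, and $y$ as above, and put $F:=\{s\in M\mid xsy\in J\}$. It suffices to show that
\begin{equation}\label{eq:filter}
st\in F\iff s,t\in F\qquad\text{for all }s,t\in M,
\end{equation}
since this gives $s^2\mathrel\rho s$ and $st\mathrel\rho ts$.

We may assume $F\ne\varnothing$. Then $xe,ey\in J$. Choose an idempotent $f'\gl xe$. As $f'e=f'$, the element $f:=ef'$ is an idempotent in $M$ with $f\gl xe$. Dually there is an idempotent $g\in M$ with $g\gr ey$. Thus $xsy\gj fsg$ for $s\in M$, and $F=\{s\in M\mid fsg\in J\}$.

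The set $J_M:=J\cap M$ is a regular $\cJ$-class of $M$. Since $S\in\LDS$, it is a union of groups. So it is closed under multiplication by \cite[Proposition 2.3.7]{Ho}. Assume $f=usv$ for some $u,s,v\in M$, and let $a\in J_M$. Then $fus\in J_M$, so $fusa\in J_M$, and hence $sa\in J_M$. Dually $as\in J_M$. It follows that $F=\{s\in M\mid f\in MsM\}$ and that $F$ is closed under multiplication. This proves \eqref{eq:filter}.
\end{proof}

\begin{lma}\label{lma:lt}
If all local monoids of a finite semigroup $S$ are semilattices, then $\ell_S$ has a polynomial bound.
\end{lma}

\begin{proof}
By the theorem of Brzozowski and Simon \cite{BrS} and McNaughton \cite{McN}, $S$ is locally testable. That is, there is $k\ge2$ such that $S$ satisfies $v\approx w$ whenever the words $v,w$ have the same prefix of length $k-1$, the same suffix of length $k-1$, and the same set of factors of length $k$.

Let $|A|\le n$. View a word over $A$ of length at least $k$ as a walk whose vertices are its factors of length $k-1$ and whose edges are its factors of length $k$. Mark the first traversal of every edge. Deleting a closed subwalk without marks changes neither the endpoints nor the set of edges, so it preserves the value of the word. When no such deletion is possible, there are at most $n^k$ marks, and each unmarked stretch has fewer than $n^{k-1}$ edges. Hence $\ell_S(n)=\mathcal O(n^{2k-1})$.
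\end{proof}

The counter in the next proof is a fragment of the reduction in \cite[Section 4]{St}.

\begin{lma}\label{lma:lower}
A finite semigroup $S$ has elements $s,t,u$ as in Theorem~\ref{thm:hard}\ref{it:pshard} if and only if $S\notin\LDS$. In this case $\ell_S(2m+2)\ge2^m$ for all $m\ge1$.
\end{lma}

\begin{proof}
Given $s,t,u$, put $e:=u^\omega$. Then $es,et\in eSe$ and $es\cdot et\cdot es=es$. We have $es\gl s$ since $st\cdot es=s$, whereas $(es)^2=es^2$ is strictly $\cJ$-below $s$. So $es$ is regular in $eSe$ and does not generate a group.

Conversely let $S\notin\LDS$. There are an idempotent $e$ and $s,t\in eSe$ such that $sts=s$, $tst=t$, and $s$ does not generate a group. We can take $u:=e$.

For the lower bound put $\sigma:=(s,t)$, $\tau:=(t,s)$, and $\varepsilon:=(e,e)$ in $S^2$. A product with a factor $\sigma^2$ or $\tau^2$ has a component strictly $\cJ$-below $s$. So it is neither $\sigma$ nor $\sigma\tau$. Also $\sigma\tau\ne\sigma\ne\tau\sigma$, since otherwise $\sigma^2=\sigma\tau\sigma=\sigma$. In $(S^2)^{m+1}$ consider the generators
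\[
a:=(\sigma,\dots,\sigma),\qquad
b_j:=(\varepsilon,\dots,\varepsilon,\tau,\sigma,\dots,\sigma,\tau\sigma)\quad\text{for }j\in[m],
\]
where $\tau$ is in position $j$. Let $c:=(\sigma\tau,\dots,\sigma\tau,\sigma)$. The last coordinate forces a word for $c$ to begin with $a$ and to contain no other $a$. Read $\sigma$ and $\sigma\tau$ in the first $m$ coordinates as binary digits $0$ and $1$. A factor $b_j$ avoids $\sigma^2$ and $\tau^2$ exactly if digit $j$ is $0$ and all later digits are $1$. It then increases the binary number by one. Hence there is exactly one word for $c$, and its length is $2^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~\ref{it:main-a} follows from Lemma~\ref{lma:lower} and Theorem~\ref{thm:hard}\ref{it:pshard}.

Let $S\in\LDS$, and let $\rho$ be as in Lemma~\ref{lma:radical}. By Lemma~\ref{lma:lt}, $\ell_{S/\rho}$ has a polynomial bound. Apply Lemma~\ref{lma:step} at each step of a chain from equality to $\rho$ as in Lemma~\ref{lma:chain}. The number of steps does not depend on $n$. Thus $\ell_S(n)$ is at most a polynomial times a fixed number of factors of the form $\Dav(G^n)$. If all subgroups of $S$ are solvable, then so are these groups $G$. Theorem~\ref{thm:davenport} now gives the bounds on $\ell_S$ in \ref{it:main-b} and \ref{it:main-c}. The complexity bounds follow by guessing a word and evaluating it.
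\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcr}]
First let $S$ itself be locally completely regular. Then $S\in\LDS$, and every homomorphic image of $S$ is locally completely regular. So we can repeat the previous proof with Lemma~\ref{lma:steplcr} in place of Lemma~\ref{lma:step}. This gives a polynomial bound on $\ell_S$.

In the general case we now know that $\ell_{S/\theta}$ has a polynomial bound. Apply Lemma~\ref{lma:step} along a chain from equality to $\theta$. All groups $G$ that occur are solvable by Lemmas~\ref{lma:chain} and~\ref{lma:atom}. So Theorem~\ref{thm:davenport} yields a polynomial bound on $\ell_S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clr:monoids}]
A finite monoid is in $\LDS$ if and only if all its regular elements generate groups. So (a), (c), and the upper bound in (b) follow from Theorem~\ref{thm:main}. The lower bound in (b) is Theorem~\ref{thm:hard}\ref{it:nphard} with $r=t=1$. A combinatorial monoid in case (c) is a band. Its \smp{} is in \ptime{} or \np-complete by \cite[Theorem 1.2]{StB}.
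\end{proof}

\section{Rees matrix semigroups}\label{sec:rees}

In this section we prove Theorems~\ref{thm:rees} and~\ref{thm:rees1}. The nonzero elements of $\mathcal M^0(G,I,\Lambda,P)$ are the triples $[i,g,\lambda]\in I\times G\times\Lambda$. The product $[i,g,\lambda][j,h,\mu]$ is $[i,gP(\lambda,j)h,\mu]$ if $P(\lambda,j)\ne0$, and $0$ otherwise.

We need two polynomial time algorithms. Both rely on the fact that $\smp(G)$ is in \ptime{} for every finite group $G$ \cite{FHL}. We also use that a finite completely simple semigroup $C$ satisfies
\begin{equation}\label{eq:absorb}
c(cdc)^\omega=c\quad\text{for all }c,d\in C.
\end{equation}
The \smp{} for $C$ itself is known to be in \ptime{} (see \cite[Section 6]{St}). The difficulty in the next lemma is the identity element.

\begin{lma}\label{lma:cs}
Let $C$ be a finite completely simple semigroup, and let $M$ be obtained from $C$ by adjoining a zero and an identity. Then $\smp(M)$ is in \ptime.
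\end{lma}

\begin{proof}
Let $A\subseteq M^n$, $b\in M^n$ be an instance. The algorithm has three steps.

\emph{Step 1: reduction to $b\in C^n$.}
The $\cJ$-classes of $M$ form the chain $\{0\}<C<\{1\}$, and the class of a product is the least class of a factor. Discard all generators that are strictly $\cJ$-below $b$ in some coordinate. Reject unless some generators remain and their product $d$, in any order, is $\cJ$-equivalent to $b$ in every coordinate.

Put $Z:=\{i\mid b(i)\in C\}$. If $Z=\varnothing$, then $b=d$ and we accept. If $c\in\gen A$ agrees with $b$ on $Z$, then $c(cdc)^\omega=b$ by \eqref{eq:absorb}. So we may project to $Z$. From now on $A\subseteq(C^1)^n$, $b\in C^n$, and $T:=\gen A$.

\emph{Step 2: finding the $\cH$-class of $b$.}
We construct $x\in T$ with $x(i)\gr b(i)$ for all $i$. Start with $x:=(1,\dots,1)$. While the set $W:=\{i\mid x(i)=1\}$ is nonempty, search for $a\in A$ such that $a$ is not identically $1$ on $W$, and $a(i)\gr b(i)$ for every $i\in W$ with $a(i)\ne1$. Replace $x$ by $xa$, or reject if there is no such $a$. If $b\in T$, then the search succeeds: in a word for $b$, take the first letter that is not identically $1$ on $W$. There are at most $n$ rounds.

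Dually we construct $y\in T$ with $y(i)\gl b(i)$ for all $i$, or reject. Then $e:=(xy)^\omega\in T$ is the identity of the group $H$ formed by the $\cH$-class of $b$ in $C^n$. So $b\in T$ if and only if $b$ lies in the subgroup $eTe$ of $H$.

\emph{Step 3: finding generators of $eTe$.}
Let $u\in eT^1$. Then $u^\omega$ is an idempotent in $T$ with $eu^\omega=u^\omega$ and $uu^\omega=u$. Hence $uae=(ue)(u^\omega ae)$ for $a\in A$. By induction on word length,
\begin{equation}\label{eq:gens}
eTe\text{ is generated by the elements }u^\omega ae\text{ with }u\in eT^1,\ a\in A.
\end{equation}
There may be exponentially many such elements. We obtain a small generating set by working in a larger group.

Let $\Omega$ be the set of pairs $(i,f)$, where $i\in[n]$ and $f$ is an idempotent with $f\gr e(i)$. Let $F$ be the group of all maps $\psi\colon\Omega\to C$ with $\psi(i,f)\gh e(i)$, under pointwise multiplication. It is a direct product of $\mathcal O(n)$ copies of a maximal subgroup of $C$. For $a\in A$ define an element $\varphi_a\in F$ and an endomorphism $\sigma_a$ of $F$ by
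\[
\varphi_a(i,f):=f\,a(i)\,e(i),\qquad(\sigma_a\psi)(i,f):=\psi\bigl(i,(f\,a(i))^\omega\bigr).
\]
Let $\pi\colon F\to H$ be the homomorphism with $\pi(\psi)(i):=\psi(i,e(i))$.

For $u\in eT^1$ and $a\in A$, the elements $u^\omega a$ and $ua$ are $\cH$-equivalent in $C^n$. So they have the same idempotent power. By induction on $m$ we obtain
\[
\pi(\sigma_{a_1}\cdots\sigma_{a_m}\varphi_a)=(ea_1\cdots a_m)^\omega ae .
\]
Let $N$ be the least subgroup of $F$ that contains all $\varphi_a$ and is invariant under all $\sigma_a$. By \eqref{eq:gens} we have $eTe=\pi(N)$.

To compute $N$, start with the list of all $\varphi_a$. Whenever some $\sigma_a\psi$ with $\psi$ in the list is outside the group generated by the list, append it. Each addition at least doubles the order of that group. So the process ends after $\mathcal O(n)$ additions and polynomially many group membership tests. One further test decides whether $b\in\pi(N)$.
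\end{proof}

The next proof combines Lemma~\ref{lma:cs} with the idea of \cite[Algorithm 1]{St}.

\begin{lma}\label{lma:oneblock}
If $S=\mathcal M^0(G,I,\Lambda,P)$ is finite and $P$ has one block, then $\smp(S)$ is in \ptime.
\end{lma}

\begin{proof}
Let the nonzero entries of $P$ occupy $\Delta\times J$. The set $C:=J\times G\times\Delta$ is empty or a completely simple subsemigroup. For $m\ge3$ and $s_1,\dots,s_m\in S$, the product $s_1\cdots s_m$ is nonzero if and only if
\begin{equation}\label{eq:nonzero}
s_1\in I\times G\times\Delta,\qquad s_2,\dots,s_{m-1}\in C,\qquad s_m\in J\times G\times\Lambda.
\end{equation}

Let $A\subseteq S^n$, $b\in S^n$ be an instance. We test products of at most two generators directly. For longer products put $Z:=\{i\mid b(i)\ne0\}$ and
\[
A':=\{a\in A\mid a(i)\in C\text{ for all }i\in Z\}.
\]
By \eqref{eq:nonzero} all inner letters of a word for $b$ lie in $A'$. So assume $A'\ne\varnothing$, and let $d$ be the product of its elements in any order. We claim that $b$ is a product of at least three generators if and only if there are $a_1,a_2\in A$ such that
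\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $a_1da_2$ is $0$ outside $Z$, and
\item $a_1ca_2$ agrees with $b$ on $Z$ for some $c\in\gen{A'}$.
\end{enumerate}
Necessity follows from \eqref{eq:nonzero}. Conversely, if (1) and (2) hold, then $a_1c(cdc)^\omega a_2=b$ by \eqref{eq:absorb} and \eqref{eq:nonzero}.

It remains to test (2) for given $a_1,a_2$, where we may assume $Z\ne\varnothing$. The restriction of $c$ to $Z$ is $\cH$-equivalent in $C^Z$ to the restriction of $a_3a_4$, where $a_3,a_4\in A'$ are the first and last letter of a word for $c$. For $i\in Z$, each $\cH$-class of $C$ contains at most one $s$ with $a_1(i)sa_2(i)=b(i)$. So each pair $a_3,a_4$ leaves at most one candidate in $C^Z$. We find it coordinate by coordinate and test its membership using Lemma~\ref{lma:cs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rees}]
Every nontrivial local monoid of $S$ is a group with zero. So $\smp(S)$ is in \np{} by Theorem~\ref{thm:lcr}. If $P$ has one block, then Lemma~\ref{lma:oneblock} applies. Otherwise there are $i,j\in I$ and $\lambda,\mu\in\Lambda$ with
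\begin{equation}\label{eq:twoblocks}
P(\lambda,i)\ne0,\qquad P(\mu,j)\ne0,\qquad P(\mu,i)=0.
\end{equation}
Put $s:=[i,1,\mu]$, $r:=[i,P(\lambda,i)^{-1},\lambda]$, and $t:=[j,P(\mu,j)^{-1},\mu]$. Then $s^2=0$ and $rs=st=s$. Theorem~\ref{thm:hard}\ref{it:nphard} gives \np-hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rees1}]
\ref{it:r1a} This is Lemma~\ref{lma:cs}.

\ref{it:r1b} If $P(\mu,i)=0$, then $[i,1,\mu]$ does not generate a group. So $\smp(S^1)$ is \np-hard by Theorem~\ref{thm:hard}\ref{it:nphard} with $r=t=1$. Let $C$ be as in the proof of Lemma~\ref{lma:oneblock}. Then $S\setminus C$ is an ideal of $S^1$ whose only idempotent is $0$. Hence its Rees congruence is a solvable LG-congruence. The quotient $C\cup\{0,1\}$ is completely regular. By Theorem~\ref{thm:lcr}, $\smp(S^1)$ is in \np.

\ref{it:r1c} Choose indices as in \eqref{eq:twoblocks}. Put $s:=[i,1,\mu]$ and
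\[
t:=[j,P(\mu,j)^{-1}P(\lambda,i)^{-1},\lambda].
\]
Then $s^2=0$ and $sts=s$, so Theorem~\ref{thm:hard}\ref{it:pshard} applies with $u=1$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that $\LDS$ is the exact boundary between quasipolynomial and exponential witness length. It falls short of an \np/\pspace-complete dichotomy for all finite semigroups. For members of $\LDS$ that have nonsolvable subgroups and are not covered by Theorem~\ref{thm:lcr}, we only obtained \nqp. The sole source of superpolynomial factors in our proof is Theorem~\ref{thm:davenport}. So a positive answer to the following question would put $\smp(S)$ in \np{} for all $S\in\LDS$.

\begin{prb}
Does $\Dav(G^n)$ have a polynomial bound in $n$ for each fixed nonabelian finite simple group $G$, for instance for $A_5$?
\end{prb}

The degrees of our polynomials depend on $S$. Therefore our results do not settle the conjectures in \cite{FK,Fl}, where the semigroups belong to the input.

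Finally, the boundary between \ptime{} and \np-completeness is still open in general. By Theorems~\ref{thm:hard} and~\ref{thm:lcr}, a finite monoid has an \np-hard \smp{} unless it is completely regular, in which case its \smp{} is in \np. For monoids this leaves the second question of \cite[Problem 6.1]{StB}:

\begin{prb}
Is the \smp{} for each finite completely regular monoid either in \ptime{} or \np-complete?
\end{prb}

\end{document}
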